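\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\uc}{\mathscr{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Finiteness of universal circles]{Finite depth foliations have finitely many\\ minimal universal circles}
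\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a taut, finite depth foliation of a closed atoroidal $3$--manifold has only finitely many minimal universal circles, up to isomorphism. Landry and Taylor proved this for the circles that come from almost transverse pseudo-Anosov flows, and deduced Mosher's Transverse Finiteness Conjecture. Our proof uses no pseudo-Anosov flow. We also characterize the taut foliations without resilient leaves that have a unique minimal universal circle. This extends the Landry--Taylor rigidity theorems for flows without perfect fits from finite depth foliations to all foliations without resilient leaves.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the universal cover of an atoroidal $3$--manifold, each leaf of a taut foliation is a hyperbolic plane with its own circle at infinity. A universal circle assembles all of these into one action of the fundamental group on a circle. Universal circles always exist, by work of Thurston and Calegari--Dunfield \cite{CD}, but a foliation can have several that are essentially different \cite{BT}. This article is about how many there can be.

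\subsection{Motivation}
Throughout, $M$ is a closed, connected, oriented, irreducible, atoroidal $3$--manifold, and foliations are cooriented. Landry--Minsky--Taylor \cite{LMT} showed that if a pseudo-Anosov flow $\phi$ is almost transverse to a foliation $\FF$, then the boundary $\del\orb_\phi$ of its flow space is a universal circle for $\FF$. This circle determines $\phi$ up to orbit equivalence \cite{BFM}.

When $\FF$ has finite depth, Landry--Taylor \cite{LT} proved that only finitely many universal circles arise in this way, which confirms Mosher's Transverse Finiteness Conjecture. They also proved that if one of the flows has no perfect fits, then it is the only such flow and its boundary is the only minimal universal circle.

Two questions remain. First, the definition of a universal circle does not mention flows, and neither does the Calegari--Dunfield construction. \emph{Is the set of all minimal universal circles finite?} Second, \emph{does rigidity depend on finite depth?}

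\subsection{Results}
Our main theorem answers the first question.

\begin{theorem}[Finiteness of universal circles]\label{th:finite}
A taut, finite depth foliation of $M$ has only finitely many minimal universal circles, up to isomorphism.
\end{theorem}

This contains the Transverse Finiteness Theorem \cite[Theorem 1.2]{LT}; see Section~\ref{sec:mosher}.

For the second question, recall that a leaf is \emph{resilient} if it has a holonomy contraction, on at least one side, whose basin meets the leaf itself. A foliation has no resilient leaves if all its leaves are proper (of finite or infinite depth), if its noncompact leaves have no holonomy, or if its geometric entropy is zero \cite{GLW}.

A universal circle comes with a monotone map $\pi_\lambda$ onto the ideal boundary of each lifted leaf $\lambda$. Call the circle \emph{unmixed} if, for every fiber $G$ of every $\pi_\lambda$, there is a side of $\lambda$ such that $\pi_\nu$ is constant on $G$ for all leaves $\nu$ on that side.

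\begin{theorem}[Universal circle rigidity]\label{th:rigid}
Let $\FF$ be a taut foliation of $M$ without resilient leaves. Then $\FF$ has a unique minimal universal circle if and only if it has an unmixed universal circle.
\end{theorem}

\begin{corollary}[No perfect fits]\label{cor:npf}
Let $\FF$ be a foliation of $M$ without resilient leaves, almost transverse to a pseudo-Anosov flow $\phi$ without perfect fits. Then every minimal universal circle of $\FF$ is isomorphic to $\del\orb_\phi$, and every pseudo-Anosov flow almost transverse to $\FF$ is orbit equivalent to $\phi$.
\end{corollary}

The finite depth case of the corollary is \cite[Theorems 1.3 and 1.4]{LT}. The corollary proves \cite[Conjecture 1.4]{LMT} for foliations without resilient leaves.

Both theorems need some hypothesis on $\FF$. The stable foliation of a skew Anosov flow has infinitely many minimal universal circles, one of which is unmixed (Example~\ref{ex:skew}). We do not decide whether Theorem~\ref{th:finite} holds for all taut foliations that are not $\R$--covered, or for all those without resilient leaves. Nor do we determine which of the circles come from flows.

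\subsection{Counting centers of ideal triangles}
The outline of the proof of Theorem~\ref{th:finite} is due to Landry--Taylor. One cuts $M$ along leaves into \emph{pockets}, and shows that the circle of a pocket is determined by the circles of its subpockets and a finite \emph{plan}, which says where certain intervals, the \emph{petals}, are sent. In \cite{LT}, the finiteness needed at each step is supplied by the flow, through its shadows, a veering triangulation, and a Cannon--Thurston map.

For an abstract universal circle we use the following observation instead. Three points of the circle span an ideal triangle in each leaf that distinguishes them. Unlinked triples cannot have triangles with nearby centers. Since $M$ is compact, an invariant family of unlinked objects that have centers falls into finitely many orbits. Section~\ref{sec:centers} develops this idea. Section~\ref{sec:structure} combines it with an induction over dual trees to show that the gaps of every pocket are periodic, fall into finitely many orbits, and have finitely many petals. Theorem~\ref{th:finite} follows in Section~\ref{sec:plans}.

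The proof of Theorem~\ref{th:rigid}, in Section~\ref{sec:rigid}, involves no induction on depth. It uses only Sections~\ref{sec:background} and~\ref{sec:sections}.

\subsection{Connections to the literature}
Gabai--Li \cite{GL} proved that $M$ carries only finitely many pseudo-Anosov flows; see also \cite{BTZ,BC}. Their theorem implies Mosher's conjecture. It does not count universal circles that are not known to come from flows, so it does not give Theorem~\ref{th:finite}. Earlier rigidity theorems for transverse flows are due to Fenley \cite{Fen13} for $\R$--covered foliations and to Huang \cite{Hua} in depth one. Realizing invariant configurations on a universal circle by leafwise geodesics is an idea of Thurston and Calegari; see \cite{Cal}.

\section{Background}\label{sec:background}

Let $\FF$ be a taut foliation of $M$ and set $\Gamma=\pi_1(M)$. By geometrization, $\Gamma$ is a torsion-free hyperbolic group. Hence each $g\ne1$ lies in a unique maximal cyclic subgroup $C(g)$, and any element that conjugates a nontrivial element of $C(g)$ into $C(g)$ belongs to $C(g)$. Solvable subgroups of $\Gamma$ are cyclic. The trivial group counts as cyclic.

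\begin{lemma}\label{lem:group}
If $\Gamma$ acts on a set with finitely many orbits and cyclic stabilizers, then each $g\neq1$ fixes finitely many elements.
\end{lemma}

\begin{proof}
If $g$ fixes $\alpha$ and $\gamma\alpha$, then $\gamma^{-1}g\gamma\in\stab(\alpha)\le C(g)$, so $\gamma\in C(g)$. Finally, $\stab(\alpha)$ has finite index in $C(g)$.
\end{proof}

\subsection{Foliations}
We refer to \cite{CD} for the following facts. Each leaf of the lifted foliation $\wt\FF$ is a properly embedded plane that separates $\wt M$. The leaf space $\LL$ is an oriented, simply connected, possibly non-Hausdorff $1$--manifold. We write $\lambda<\nu$ if a positive transversal runs from $\lambda$ to $\nu$, and $[\lambda,\nu]$ for the interval between them. Distinct leaves not related in this way are \emph{incomparable}. Distinct nonseparated leaves are incomparable. Any two leaves are joined by a \emph{minimal broken path}. Its break points form a finite sequence in which consecutive leaves are comparable or nonseparated, and each leaf separates the earlier ones from the later ones.

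Fix a leafwise hyperbolic metric \cite{Can}. The ideal circles $\del\lambda$ form a circle bundle $E_\infty\to\LL$. The stabilizer of a leaf is a Fuchsian group without parabolics, so $\stab(\xi)\le\Gamma$ is cyclic for every $\xi\in E_\infty$.

Fix also an arbitrary flow positively transverse to $\FF$, and call its orbit segments \emph{vertical arcs}. A \emph{product} is a region of $\wt M$ bounded by two leaves and filled by vertical arcs of bounded length that join them.

The leaves of a finite depth foliation are proper, so none is resilient. The only other consequence of finite depth that we use is the following standard one.

\begin{proposition}\label{prop:filtration}
If $\FF$ has finite depth, there are closed saturated sets $\emptyset=Z_0\subset\dots\subset Z_N\subset M$ such that each $Z_{j+1}\ssm Z_j$ is a single leaf and the closure of each component of $\wt M\ssm\wt Z_N$ is a product.
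\end{proposition}

This restates a reduction of Fenley--Mosher \cite[proof of Proposition 2.1]{FM}, which rests on \cite{Dip}; see also \cite[Section 6.1]{LT}. After the foliated products are collapsed along vertical arcs, the foliation consists of finitely many isolated leaves and finitely many fibrations over the circle. Take the isolated leaves and one fiber of each fibration, and let $Z_N$ consist of the leaves bounding their preimages. Then list the leaves of $Z_N$ in order of increasing depth.

\subsection{Universal circles}
A map of circles is \emph{monotone} if it is continuous, has degree one, and has connected fibers. Its \emph{core} is the complement of the interiors of its fibers. Thus a fiber meets the core exactly in its endpoints.

\begin{definition}\label{def:uc}
A \emph{universal circle} for $\FF$ is an oriented circle $\uc$ with a $\Gamma$--action and monotone maps $\pi_\lambda\colon\uc\to\del\lambda$ for $\lambda\in\LL$, with cores $K_\lambda$, such that
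\begin{enumerate}
\item $\pi_{g\lambda}(gx)=g\pi_\lambda(x)$ for all $g\in\Gamma$;
\item the map $\uc\times\LL\to E_\infty$ given by $(x,\lambda)\mapsto\pi_\lambda(x)$ is continuous;
\item if $\kappa$ and $\lambda$ are incomparable, then $\pi_\kappa(K_\lambda)$ is a single point.
\end{enumerate}
It is \emph{minimal} if no open arc is collapsed by every $\pi_\lambda$. An \emph{isomorphism} is an equivariant homeomorphism that commutes with the maps $\pi_\lambda$.
\end{definition}

The action preserves orientation. In particular, if $g$ has a fixed point in $\uc$, then all its periodic points are fixed.

For $z\in\lambda$, let $m_z$ be the pullback by $\pi_\lambda$ of the visual probability measure at $z$. It has no atoms and its support is $K_\lambda$. We say that $\lambda$ \emph{sees} an arc $J$ if $m_z(J)>0$, that is, if $\pi_\lambda$ is nonconstant on $J$. By (1), (2), and compactness of $M$, the functions $z\mapsto m_z(J)$ are uniformly equicontinuous on $\wt M$. Call $\epsilon>0$ \emph{small for $\uc$} if
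\[
|m_z(J)-m_{z'}(J)|<\tfrac1{100}\qquad\text{for every arc $J$, whenever } d(z,z')\le\epsilon.
\]

Each $x\in\uc$ gives a section $\sigma_x(\lambda)=\pi_\lambda(x)$ of $E_\infty$. Let $\Sigma(\uc)$ be the set of these sections. Suppose that $\sigma_x$ and $\sigma_y$ agree on a connected set of leaves. There $m_z([x,y])$ is continuous with values in $\{0,1\}$, so one of the two arcs between $x$ and $y$ is seen by none of those leaves. Hence $\Sigma(\uc)$ is a monotone quotient of $\uc$ and is itself a minimal universal circle. It equals $\uc$ when $\uc$ is minimal.

If $\uc,\uc'$ are minimal and $\Sigma(\uc')\subset\Sigma(\uc)$, then they are isomorphic. Indeed, the resulting injection $\uc'\to\uc$ has closed graph, and a continuous injection between circles is a homeomorphism.

\begin{lemma}\label{lem:hull}
Let $\kappa,\lambda$ be incomparable, and let $H=\{x:\pi_\kappa(x)\neq\pi_\kappa(K_\lambda)\}$. Then $\pi_\lambda(H)=\pi_\lambda(K_\kappa)$. Moreover, $H$ is not seen by $\lambda$, nor by any leaf that $\lambda$ separates from $\kappa$.
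\end{lemma}

\begin{proof}
The open arc $H$ misses $K_\lambda$ and meets $K_\kappa$, which gives the first claim. Each leaf $\nu$ in the second claim is incomparable with $\kappa$, so $K_\nu$ lies in $H$ or misses it. Thus $m_z(H)\in\{0,1\}$ on the connected union of these leaves, and $m_z(H)=0$ on $\lambda$.
\end{proof}

\subsection{Flow space circles}\label{sec:flows}
The following facts are needed only for the applications to flows. Let $\phi$ be a pseudo-Anosov flow almost transverse to $\FF$. Then $\FF$ is taut and $\del\orb_\phi$ is a universal circle for it \cite[Theorem 1.1]{LMT}. The map $\pi_\lambda$ is constant on each open arc on which the shadow of $\lambda$ in the flow space does not accumulate. Each nontrivial fiber is spanned by a finite chain of frontier components of the shadow \cite[Theorem 1.2]{LMT}. If $\phi$ has no perfect fits, each chain has one component.

If $\phi$ is a skew Anosov flow, then it has perfect fits and $\Gamma$ has a finite orbit in $\del\orb_\phi$. Otherwise every orbit is dense and $\del\orb_\phi$ is a minimal universal circle \cite{LMT}. Finally, the action on $\del\orb_\phi$ determines $\phi$ up to orbit equivalence \cite[Theorem 1.5]{BFM}.

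\section{Sections and holonomy; general structure}\label{sec:sections}

In this section $\FF$ is any taut foliation. We begin with two situations in which the value of a section is forced by the geometry of $\FF$. They are versions, for an arbitrary universal circle, of the markers and the rule for turning corners in \cite{CD}.

\begin{lemma}[Thin rays]\label{lem:thin}
Let $\epsilon$ be small for $\uc$. Suppose that $z_n\to\sigma_x(\lambda)$ along a geodesic ray in $\lambda$, and that $z_n'$ are points of a leaf $\nu$ with $d(z_n,z_n')\le\epsilon$. Then $z_n'\to\sigma_x(\nu)$.
\end{lemma}

\begin{proof}
The points $z_n'$ leave every compact set. Pass to a subsequence converging to some $\zeta\in\del\nu$. The complement of the $\pi_\lambda$--fiber of $x$ has $m_{z_1}$--measure $1$, so $\nu$ sees it. Choose $y$ in this complement with $\sigma_y(\nu)\ne\zeta$. The $m_{z_n}$--measures of the two arcs between $x$ and $y$ tend to $1/2$, so their $m_{z_n'}$--measures eventually exceed $1/4$. Therefore $\zeta$ lies in the $\pi_\nu$--images of both closed arcs, and so $\zeta=\sigma_x(\nu)$.
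\end{proof}

\begin{lemma}[Turning points]\label{lem:turn}
If $\kappa\neq\kappa'$ are nonseparated, then $\pi_\kappa(K_{\kappa'})$ is the same for all universal circles.
\end{lemma}

\begin{proof}
Choose leaves $\nu_n$ and points $w_n,w_n'\in\nu_n$ with $w_n\to w\in\kappa$ and $w_n'\to w'\in\kappa'$. Let $G$ be the fiber of $\pi_\kappa$ containing $K_{\kappa'}$. Then $m_w(G)=0$ and $m_{w'}(G)=1$. For large $n$ we have $m_{w_n}(G)<1/2<m_{w_n'}(G)$, so the geodesic ray from $w_n$ through $w_n'$ ends in $\pi_{\nu_n}(G)$. The endpoints of these rays do not depend on $\uc$, and they converge to $\pi_\kappa(G)$.
\end{proof}

Given $\epsilon>0$ and a geodesic ray $r$ in $\lambda$, let $D_t\subset\LL$ be the projection of the vertical arc of length $\epsilon$ that runs upward from $r(t)$. Call $\lambda$ \emph{$\epsilon$--expanding above} if it contains a ray such that, for every $\nu>\lambda$, we have $D_t\subset[\lambda,\nu]$ for all large $t$. The next two statements also hold with ``below'' in place of ``above''.

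\begin{proposition}[Sections meet again]\label{prop:again}
Let $\epsilon$ be small for $\uc$ and $\uc'$, and let $s\in\Sigma(\uc)$ and $s'\in\Sigma(\uc')$ agree at $\lambda$. If $\lambda$ is not $\epsilon$--expanding above, then $s$ and $s'$ agree at a sequence of leaves strictly decreasing to $\lambda$.
\end{proposition}

\begin{proof}
Take a ray $r$ ending at $s(\lambda)$. There are $\nu>\lambda$ and $t_n\to\infty$ with $D_{t_n}\not\subset[\lambda,\nu]$. If infinitely many $D_{t_n}$ contain a common nondegenerate interval $[\lambda,\nu']$, then $s=s'$ on it by Lemma~\ref{lem:thin}.

Otherwise, for large $n$, the interval $D_{t_n}$ branches off from $[\lambda,\nu]$. That is, their intersection is $[\lambda,\kappa_n)$, where $\kappa_n\in(\lambda,\nu]$ is nonseparated from a different leaf $\kappa_n'\in D_{t_n}$. Moreover $\kappa_n\to\lambda$. Write $s=\sigma_x$, and fix a closed arc $J$ that is seen by $\lambda$ and has $s(\lambda)\notin\pi_\lambda(J)$. For large $n$, the leaf $\kappa_n$ sees $J$, so there is a point $y_n\in J\cap K_{\kappa_n}$. The $m_{r(t_n)}$--measures of the two arcs between $x$ and $y_n$ tend to $1/2$. Since $\kappa_n'$ passes within $\epsilon$ of $r(t_n)$,
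\[
\pi_{\kappa_n'}(x)\neq\pi_{\kappa_n'}(y_n)=\pi_{\kappa_n'}(K_{\kappa_n}).
\]
Lemma~\ref{lem:hull} gives $s(\kappa_n)=\pi_{\kappa_n}(K_{\kappa_n'})$. The same argument applies to $s'$, and Lemma~\ref{lem:turn} gives $s(\kappa_n)=s'(\kappa_n)$.
\end{proof}

\begin{lemma}\label{lem:countable}
If $\FF$ has no resilient leaves, then for each $\epsilon$ only countably many leaves are $\epsilon$--expanding above.
\end{lemma}

\begin{proof}
Suppose there are uncountably many. Let $\mathcal E$ be the set of such leaves $\lambda$ for which every interval $(\lambda,\nu)$ contains uncountably many others. This discards only countably many leaves. So $\mathcal E$ is nonempty and $\Gamma$--invariant, and it accumulates on each of its points from above.

By compactness of $M$, there are compact intervals $A_1,\dots,A_k\subset\LL$ with the following property: the projection of any vertical arc of length $\epsilon$ contains a translate of some $A_i$ whose interior contains the leaf through the midpoint of the arc. Call $A_i$ \emph{active} if its interior meets $\mathcal E$.

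Let $\lambda\in\mathcal E$, with ray $r$ as in the definition of expanding. A leaf $\nu\in\mathcal E$ just above $\lambda$ starts at height less than $\epsilon/2$ above $r$ and eventually lies outside $D_t$. So it has height $\epsilon/2$ at some first time $t$, and $t\to\infty$ as $\nu\to\lambda$. Hence every interval $[\lambda,\nu']$ contains a translate of an active interval.

The interior of an active interval contains infinitely many points of $\mathcal E$. It therefore contains two disjoint translates of a single active interval. Following these inclusions around a cycle, we find an interval $A$ and $g,h\in\Gamma$ such that $gA$ and $hA$ are disjoint subsets of $\intr A$. Suppose $hA$ lies above $gA$; the other case is symmetric. Let $\mu$ be the highest fixed point of $g$ in $A$. Then $g$ contracts the part of $A$ above $\mu$ to $\mu$, and this part contains $h\mu$. So $\mu$ projects to a resilient leaf.
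\end{proof}

For finite depth foliations, the following consequence is \cite[Lemma 7.3]{LT}.

\begin{corollary}[Products]\label{cor:product}
Suppose that $\FF$ has no resilient leaves and that $X\subset\wt M$ is a product. Identify the ideal circles of its leaves by vertical projection. Then every section of every universal circle is constant over $X$.
\end{corollary}

\begin{proof}
The vertical projections are uniform quasi-isometries, so they give a continuous trivialization of $E_\infty$ over $X$. Vertical arcs in $X$ do not branch off from one another. So at a leaf that is not $\epsilon$--expanding on either side, the first case in the proof of Proposition~\ref{prop:again} occurs, and Lemma~\ref{lem:thin} shows that the section is locally constant in $X$. By Lemma~\ref{lem:countable}, the section takes countably many values. It is continuous, so it is constant.
\end{proof}

\section{Pockets, gaps, and centers}\label{sec:centers}

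From now until the end of Section~\ref{sec:plans}, $\FF$ has finite depth and the $Z_j$ are as in Proposition~\ref{prop:filtration}. In this section and the next we fix a universal circle $\uc$.

A \emph{pocket of level $j$} is the closure $X$ of a component of $\wt M\ssm\wt Z_j$. Its stabilizer is denoted $\Gamma_X$. Each level has finitely many orbits of pockets, the pocket of level $0$ is $\wt M$, and those of level $N$ are products. Positive transversals enter $X$ through the leaves of $\del_-X$ and exit through those of $\del_+X$. Distinct boundary leaves of the same sign are incomparable. Every statement below has a counterpart with the signs exchanged.

\subsection{Centers}
A triple $\tau$ of distinct points cuts $\uc$ into three closed arcs. A leaf \emph{sees} $\tau$ if it sees all three. A \emph{center} of $\tau$ is a point $z\in\wt M$ at which each arc has $m_z$--measure $1/3$. The leaves that see $\tau$ form an open set. Each contains exactly one center, namely the center of the corresponding ideal triangle, and this center varies continuously with the leaf. The set of centers is closed. Hence every center lies on a properly embedded \emph{line of centers}, which projects homeomorphically to an open interval in $\LL$.

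A \emph{small box} is an open foliation box in $\wt M$ whose diameter is small for $\uc$. The translates of finitely many small boxes cover $\wt M$.

\begin{lemma}\label{lem:count}
Let $\mathcal A$ be a $\Gamma$--set, with nonempty sets $\Cen(\alpha)\subset\wt M$ assigned equivariantly to its elements. Suppose that each small box meets $\Cen(\alpha)$ for at most three $\alpha$. Then $\mathcal A/\Gamma$ is finite, and each $\Cen(\alpha)$ is covered by the $\stab(\alpha)$--translates of finitely many small boxes.
\end{lemma}

\begin{proof}
Let the translates of the small boxes $B_1,\dots,B_k$ cover $\wt M$. The set $\mathcal A_0$ of those $\alpha$ for which $\Cen(\alpha)$ meets some $B_i$ is finite. If $\Cen(\alpha)$ meets $\gamma B_i$, then $\gamma^{-1}\alpha\in\mathcal A_0$. So $\mathcal A_0$ meets every orbit, and for fixed $\alpha$ such $\gamma$ lie in finitely many right cosets of $\stab(\alpha)$.
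\end{proof}

\begin{lemma}\label{lem:box}
Let $X,X'$ be pockets of the same level, and suppose that a small box contains centers $z\in X$ and $z'\in X'$ of triples $\tau$ and $\tau'$.
\begin{enumerate}
\item The triple $\tau'$ is not contained in one arc of $\tau$.
\item If no leaf of $\del_-X$ sees $\tau$ and no leaf of $\del_-X'$ sees $\tau'$, then $X=X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc containing $\tau'$ has $m_{z'}$--measure at least $2/3$, so it cannot have $m_z$--measure $1/3$. For (2), every leaf meeting the box sees both triples. So the box misses $\del_-X$ and $\del_-X'$, and all its sufficiently low plaques lie in both pockets.
\end{proof}

\subsection{Gaps}
A \emph{gap} of $X$ at a boundary leaf $\mu$ is a fiber $I=[a,b]$ of $\pi_\mu$ that is seen by some leaf of $X$. We regard $X$ and $\mu$ as part of the data, so $\stab(I)$ is the cyclic group $\stab(\pi_\mu(I))$. Let $\Cen(I)$ be the set of centers in $X$ of triples $(a,b,c)$ with $c\in K_\mu$.

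The gap is \emph{immediate} if it is seen by leaves of $X$ arbitrarily close to $\mu$ in $\LL$. For fixed $c\in K_\mu\ssm I$, all leaves near $\mu$ see the two arcs of $(a,b,c)$ other than $I$. So every leaf of $X$ that is near $\mu$ and sees $I$ meets $\Cen(I)$. In particular, $\Cen(I)\ne\emptyset$ when $I$ is immediate.

\begin{lemma}[Gaps with centers]\label{lem:gaps}
The gaps $I$ of pockets of a given level with $\Cen(I)\neq\emptyset$ satisfy the hypothesis of Lemma~\ref{lem:count}. Each has nontrivial stabilizer.
\end{lemma}

\begin{proof}
We treat each sign separately, say gaps at negative boundary leaves. No leaf of $\del_-X$ sees $(a,b,c)$, since $\pi_\mu$ identifies $a$ with $b$ and the other leaves collapse $K_\mu$. So gaps with centers in one small box belong to one pocket, by Lemma~\ref{lem:box}(2). They are at one leaf by Lemma~\ref{lem:box}(1), since for $\mu'\ne\mu$ in $\del_-X$ the core $K_{\mu'}$ lies in a fiber of $\pi_\mu$, and hence in one arc of $(a,b,c)$. They are therefore disjoint arcs, each of measure greater than $1/4$ at any point of the box. There are at most three.

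Follow a line of centers downward from a point of $\Cen(I)$. It never meets $\del_-X$, so it stays in $\Cen(I)$. Thus $\Cen(I)$ is unbounded, and $\stab(I)$ is infinite by Lemma~\ref{lem:count}.
\end{proof}

\subsection{Cells}
Let $X\ne\wt M$ be a pocket. Two points of $\uc$ lie in the same \emph{cell} of $X$ if they have the same image under $\pi_\kappa$ for every leaf $\kappa\subset\del_-X$. Cells are closed. A \emph{side} of a cell $P$ is a component $R=(p,q)$ of $\uc\ssm P$, with $X$ and $P$ regarded as part of the data. Let $\Cen(R)$ be the closed set of centers in $X$ of triples $(p,q,y)$ with $y\in P$.

\begin{lemma}\label{lem:sides}
The sides $R$ in pockets of a given level with $\Cen(R)\neq\emptyset$ satisfy the hypothesis of Lemma~\ref{lem:count}.
\end{lemma}

\begin{proof}
No leaf of $\del_-X$ sees a triple in a cell. Distinct cells lie in disjoint arcs, namely distinct fibers of some $\pi_\kappa$. By Lemma~\ref{lem:box}, sides with centers in one small box are sides of one cell. They are disjoint, so there are at most three.
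\end{proof}

\begin{proposition}\label{prop:cell}
No leaf of $\del_+X$ sees a triple contained in a cell.
\end{proposition}

\begin{proof}
Suppose that $\nu\subset\del_+X$ sees such a triple. Choose points $c_1,c_2,c_3\in K_\nu$, one in each of its arcs, whose images in $\del\nu$ are distinct and have trivial stabilizers. Each leaf of $\del_-X$ collapses two of these arcs to a single point, so none sees $\tau=(c_1,c_2,c_3)$. Hence the line of centers of $\tau$, followed downward from $\nu$, stays in $X$.

This ray is unbounded, so there are points $z_n$ on it and distinct $\gamma_n\in\Gamma$ with all $\gamma_nz_n$ in one small box. By Lemma~\ref{lem:box}, the pockets $\gamma_nX$ coincide, and then so do the leaves $\gamma_n\nu$. Set $h_n=\gamma_1^{-1}\gamma_n\in\stab(\nu)$. After passing to a subsequence, $h_nz_n\to z\in X$ and $h_nc_i\to c_i'\in K_\nu$. The $c_i'$ are distinct, and $z$ is a center of $(c_1',c_2',c_3')$. Since $\stab(\nu)$ is Fuchsian, we may also assume that there are $\xi,\eta\in\del\nu$ such that $h_n\to\xi$ on $\del\nu\ssm\{\eta\}$ and $h_n^{-1}o\to\eta$ for every $o\in\nu$.

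The fiber $I=\pi_\nu^{-1}(\xi)$ contains at most two points of $K_\nu$. So, after relabeling, $\pi_\nu(c_1)=\eta$ and $c_2',c_3'$ are the endpoints of $I$. Thus $I$ is a gap at $\nu$ and $z\in\Cen(I)$. By Lemma~\ref{lem:gaps}, $\xi$ is an endpoint of the axis $\alpha$ of an element of $\stab(\nu)$.

Let $J$ be the arc of $\tau$ that misses $c_1$. The arcs $h_nJ$ converge to $I$, so $h_n^{-1}\xi\in\pi_\nu(J)$ for large $n$. The geodesics $h_n^{-1}\alpha$ therefore have an endpoint in a fixed closed arc missing $\eta$, and they contain points converging to $\eta$. So they all meet a fixed compact set. The translates of $\alpha$ are locally finite, so infinitely many of the $h_n^{-1}\alpha$ coincide, and $\eta$ is an endpoint of this axis. This contradicts the choice of $c_1$.
\end{proof}

\section{The inductive structure of pockets}\label{sec:structure}

\subsection{Nodes and petals}
For a pocket $X$, let $\uc_X$ be the set of restrictions of sections in $\Sigma(\uc)$ to the leaves of $X$. It is a circle, and a monotone quotient of $\uc$. Every open arc of $\uc_X$ is seen by some leaf of $X$. We use the same symbols for cores and gaps and for their images in $\uc_X$. The gaps at $\mu$ become the nondegenerate fibers of $\uc_X\to\del\mu$.

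A point $y\in\uc_X$ is \emph{exposed} to a boundary leaf $\mu$ if
\[
y(\kappa)=\pi_\kappa(K_\mu)\quad\text{for every leaf $\kappa\subset X$ incomparable with $\mu$.}
\]
This is a closed condition, and it holds on $K_\mu$. The \emph{nodes} of a gap at $\mu$ are its points that are exposed to $\mu$. They include its endpoints. The \emph{petals} of the gap are the components of the complement of its nodes. Every point that is not exposed to $\mu$ lies in a petal.

Suppose that $X$ has level $j<N$. The leaf $Z_{j+1}\ssm Z_j$ is closed in $M\ssm Z_j$, so its lifts are locally finite in $\intr X$. They cut $X$ into \emph{subpockets} of level $j+1$. The subpockets are the vertices of a simplicial tree $T$, whose \emph{edges} we identify with the cutting leaves.

A leaf is \emph{beyond} a boundary leaf $e$ of a pocket $Y$ if it equals $e$ or is separated from $\intr Y$ by $e$. We then say that $e$ \emph{faces} that leaf. We use the same words for other pockets in place of leaves.

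\begin{lemma}\label{lem:exposed}
Let $\mu$ be a boundary leaf of $X$ and let $y\in\uc_X$.
\begin{enumerate}
\item If $y$ is not exposed to $\mu$, then $y$ lies in an open arc whose preimage in $\uc$ is seen by no leaf beyond $\mu$.
\item If $y$ is exposed to $\mu$, then for each subpocket $Y$, the restriction $y|_Y$ is exposed to the boundary leaf $e$ of $Y$ that faces $\mu$.
\item If $y$ is exposed to a boundary leaf $\mu'\ne\mu$ of the same sign, then $y$ lies in a gap at $\mu$ that contains $K_{\mu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is Lemma~\ref{lem:hull}. For (2), a leaf $\kappa\subset Y$ incomparable with $e$ is incomparable with $\mu$, and $\pi_\kappa(K_\mu)=\pi_\kappa(K_e)$ by Lemma~\ref{lem:hull}. For (3), exposure to $\mu'$ gives $y(\mu)=\pi_\mu(K_{\mu'})$.
\end{proof}

The goal of this section is the following statement. For flow space circles, the counterpart of (B) is the gap finiteness lemma of \cite[Section 4.2]{LT}.

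\begin{proposition}[Structure of pockets]\label{prop:structure}
Every pocket $X$ has the following properties.
\begin{enumerate}
\item[(A)] The stabilizer in $\Gamma_X$ of each point of $\uc_X$ is cyclic.
\item[(B)] There are finitely many $\Gamma_X$--orbits of gaps. Each gap has nontrivial stabilizer and finitely many nodes.
\item[(C)] Let $\mu<\mu'$ be boundary leaves, let $y$ be exposed to $\mu$, and let $y'$ be exposed to $\mu'$. If $y$ and $y'$ agree on $[\mu,\mu']$, then $\stab(y(\mu))=\stab(y(\mu'))$.
\end{enumerate}
\end{proposition}

The next lemma transports stabilizers across a pocket.

\begin{lemma}\label{lem:transport}
Suppose that $X$ satisfies \textup{(A)} and \textup{(B)}, and that $y\in\uc_X$ is exposed to $\mu$. Then the stabilizer of $y$ in $\Gamma_X$ equals $\stab(y(\mu))$.
\end{lemma}

\begin{proof}
The fiber over $y(\mu)$ is a point or a gap with finitely many nodes, so $\stab(y(\mu))$ fixes $y$. Conversely, let $g\in\Gamma_X$ fix $y$. It suffices to show that $g\mu=\mu$. Suppose not. Since $y$ is exposed to $g\mu$, it lies in a gap $I$ at $\mu$ that contains $gK_\mu$. The nontrivial group $\stab(I)$ fixes $y$, so by (A) it contains a nontrivial power of $g$. As $g$ has a fixed point, it preserves the arc $I$. This is impossible, since $\intr I$ meets $gK_\mu$ and misses $K_\mu$.
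\end{proof}

We prove Proposition~\ref{prop:structure} by downward induction on the level. At level $N$, Corollary~\ref{cor:product} identifies $\uc_X$ with the ideal circle of either boundary leaf, and $\Gamma_X$ is the stabilizer of either leaf. There are no gaps, and all three properties hold. \emph{For the rest of the section, $X$ has level $j<N$ and the proposition holds at level $j+1$.}

\subsection{Point stabilizers}

\begin{proof}[Proof of \textup{(A)}]
Let $H\le\Gamma_X$ fix $x\in\uc_X$. The vertices of the barycentric subdivision $T'$ of $T$ are subpockets $Y$ and leaves $e$. Let $S_Y$ be the stabilizer of $x|_Y$ in $\Gamma_Y$, and let $S_e=\stab(x(e))$. Each of these groups is cyclic and contains the $H$--stabilizer of its vertex.

Orient an edge $(Y,e)$ of $T'$ toward $Y$ if $x|_Y$ is not exposed to $e$, and leave it unoriented otherwise. Two oriented edges cannot point away from each other, since then Lemma~\ref{lem:exposed}(1) would give a neighborhood of $x$ seen by no leaf of $X$. So after the unoriented edges are collapsed, each vertex has at most one outgoing edge. The arrows therefore lead to a unique end or a unique vertex, which is fixed by $H$.

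If $H$ fixes an end, then translation toward it is a homomorphism $H\to\Z$. Its kernel is an increasing union of cyclic groups. So $H$ is solvable, and hence cyclic.

Otherwise $H$ preserves a subtree $T_0\subset T'$ with no oriented edges. By Lemma~\ref{lem:transport}, the groups attached to the vertices of $T_0$ all equal one group $S$, which $H$ normalizes. If $S\ne1$, then $H$ is cyclic. If $S=1$, then $H$ acts freely on $T_0$. In this case Lemma~\ref{lem:exposed}(3) and (B) show that each subpocket in $T_0$ has at most one neighbor of each sign in $T_0$. So $T_0$ is a path, and again $H$ is cyclic.
\end{proof}

\subsection{Limit leaves}
A boundary leaf $\mu$ of $X$ is either a boundary leaf of a subpocket or a limit of edges. In the second case we call it a \emph{limit leaf}. A short vertical arc from $\mu$ then crosses consecutive edges $e_1,e_2,\ldots\to\mu$, which form a ray in $T$. Each $g\in\stab(\mu)$ has a \emph{shift} $d\in\Z$, with $ge_k=e_{k+d}$ for all large $k$. If $d\ne0$, then $g$ is hyperbolic on $T$.

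\begin{lemma}[Immediate gaps]\label{lem:immediate}
Let $I=[a,b]$ be an immediate gap at a limit leaf $\mu$, and let $g$ generate its stabilizer. Then $g$ has nonzero shift. Moreover, there is a $g$--invariant open interval $A$ of leaves of $X$, limiting on $\mu$, over which the nodes of $I$ restrict to finitely many sections. Each of these sections is $g$--invariant.
\end{lemma}

\begin{proof}
Assume that $\mu\subset\del_-X$. By Lemma~\ref{lem:gaps}, $g\neq1$. Take $z$ on the axis of $g$ in $\mu$. For large $k$, the vertical arc from $z$ to $e_k$ has length small for $\uc$. If $g$ fixed $e_k$, then every leaf of $[\mu,e_k]$ would meet all the $\langle g\rangle$--translates of this arc. By Lemma~\ref{lem:thin}, none of these leaves would see $I$. So the shift is nonzero.

For large $k$, let $A$ be the union of the $\langle g\rangle$--translates of $(\mu,e_k]$. This is an open interval in $\LL$. The edges on the axis of $g$ in $T$ belong to $A$ and are cofinal in both directions.

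We now work in $\uc$. The points $a$, $b$, and the preimages of all nodes of $I$ lie in one $g$--invariant cell $P\subset I$. It suffices to cover $P$ by finitely many $g$--invariant closed arcs, possibly degenerate, that are seen by no leaf of $A$.

\smallskip
\emph{Case 1: no leaf of $X$ sees a triple $(a,b,y)$ with $y\in P$.} At each $z\in\Cen(I)$, a single side $R_z\subset I$ of $P$ carries the whole measure $m_z(I)=1/3$. This side is the same for all $z\in\Cen(I)$ in a small box. By Lemma~\ref{lem:gaps}, the sides $R_z$ form finitely many $\langle g\rangle$--orbits. The descending ray of centers from $z$ lies in $\Cen(I)$, has constant $R_z$, and meets infinitely many $\langle g\rangle$--translates of one box. So a power of $g$, and hence $g$, preserves $R_z$. Thus there are finitely many sides $R_z$.

By $g$--invariance, every leaf of $A$ that sees $I$ meets $\Cen(I)$. So the components of $I\ssm\bigcup_z R_z$ are the required arcs.

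\smallskip
\emph{Case 2: some leaf of $X$ sees such a triple.} Let $\mathcal R$ be the set of $g$--invariant sides $R$ of $P$ with $\Cen(R)\neq\emptyset$. It contains $\uc\ssm I$. Stabilizers of sides are cyclic by (A), so $\mathcal R$ is finite by Lemmas~\ref{lem:sides} and~\ref{lem:group}.

Let $R=(p,q)\in\mathcal R$. By Proposition~\ref{prop:cell}, the closed set $\Cen(R)$ misses all of $\del X$. By Lemma~\ref{lem:sides}, it is the union of the $\langle g\rangle$--translates of a compact subset of $\intr X$. Since $g$ is hyperbolic on $T$, the set $\Cen(R)$ meets each subpocket in a compact set, and it meets only subpockets within bounded distance of the axis. A line of centers through a point of $\Cen(R)$ cannot leave $X$. It is proper and crosses each edge at most once, so it traces a bi-infinite geodesic in $T$, which must be the axis. Hence it meets every leaf of $A$.

Let $P'$ be the set of $y\in P$ for which $(p,q,y)$ is seen by some leaf of $X$. We have shown that these triples are seen by every leaf of $A$. The set $P'$ is nonempty and $g$--invariant. It is compact, because $\Cen(R)\cap\nu$ is compact for $\nu\in A$. Let $q'$ be the first point of $P'$ after $q$. For each $\nu\in A$, the map $\pi_\nu$ sends $P\cap[q,q')$ to $\pi_\nu(q)$, and $\pi_\nu(q)\ne\pi_\nu(q')$. So $P\cap[q,q')$ has a last point $p'$. Both $p'$ and $q'$ are fixed by $g$, and no leaf of $A$ sees $[q,p']$. The leaves of $A$ see $(p',q',p)$, so the side $(p',q')$ belongs to $\mathcal R$.

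Repeat this step starting from $(p',q')$. Since $\mathcal R$ is finite, after finitely many steps we have gone around $\uc$. The arcs $[q,p']$ found on the way cover $P$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $y\in\uc_X$ be exposed to a limit leaf $\mu$, with edges $e_k\to\mu$. Suppose that $\stab(y(e_k))=S\ne1$ for all large $k$. Then $\stab(y(\mu))=S$, and $y$ does not lie in an immediate gap at $\mu$.
\end{lemma}

\begin{proof}
Let $g\in\stab(y(\mu))$. The sections $y$ and $gy$ agree near $\mu$. This follows from Lemma~\ref{lem:immediate} if their fiber is an immediate gap, and from the definition otherwise. So $g$ takes $y(e_k)$ to $y(e_{k+d})$ for large $k$, and $g$ normalizes $S$. A positive power of $g$ then lies in $S$. Hence $d=0$ and $g\in S$. By Lemma~\ref{lem:immediate}, the fiber is not an immediate gap.

Conversely, let $h\in S$. The edges $e_k$ converge to $h\mu$ as well as to $\mu$, and $h\cdot y(\mu)=y(h\mu)$ by continuity. Suppose that $h\mu\neq\mu$. Exposure gives $y(h\mu)=\pi_{h\mu}(K_\mu)$, so $y(\mu)=\pi_\mu(K_{h^{-1}\mu})$. The fiber over this point is seen by $h^{-1}\mu$, and hence by $e_k$ for large $k$. So it is an immediate gap, a contradiction. Thus $h$ fixes $\mu$ and $y(\mu)$.
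\end{proof}

\subsection{Inherited gaps}

\begin{lemma}\label{lem:inherit}
Let $y\ne y'$ be nodes of a gap $I$ at $\mu$. If $\mu$ is a limit leaf, assume that $y$ and $y'$ agree near $\mu$. Then $y$ and $y'$ restrict to distinct nodes of a gap $I'$ of some subpocket, with $\stab(I')=\stab(I)$. If $\mu$ is a limit leaf, then $I$ is not immediate.
\end{lemma}

\begin{proof}
We first choose a subpocket $Y$ on which $y$ and $y'$ differ. If $\mu$ is a limit leaf, number the edges so that $y$ and $y'$ agree on the interval from $\mu$ to $e_1$. If they differ on a subpocket between some $e_{k+1}$ and $e_k$, let $Y$ be that subpocket. In all other cases, take the path or ray in $T$ from $\mu$ to some subpocket on which they differ, and let $Y$ be the first such subpocket along it.

The two sections agree at the boundary leaf $e$ of $Y$ that faces $\mu$. By Lemma~\ref{lem:exposed}(2), they restrict to distinct nodes of a gap $I'$ at $e$. Let $J\subset I$ be the arc between $y$ and $y'$. Some leaf of $Y$ sees $J$, so we can choose $w\in J$ in the core of that leaf.

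Let $Y'$ be a subpocket between $\mu$ and $Y$, with boundary leaves $e'$ facing $\mu$ and $e''$ facing $Y$. By Lemma~\ref{lem:exposed}, $y|_{Y'}$ is exposed to $e'$ and $w|_{Y'}$ is exposed to $e''$. By the choice of $Y$, either $y$ and $y'$ agree on $Y'$, or $e'$ and $e''$ are comparable and the sections agree on the interval between them. These regions of agreement form a connected set together with $\mu$, which does not see $J$. So no leaf in them sees $J$, and $w$ agrees with $y$ there. Lemma~\ref{lem:transport} in the first case, and (C) for $Y'$ in the second, give $\stab(y(e'))=\stab(y(e''))$.

All these stabilizers therefore equal $\stab(I')$, which is nontrivial. This finishes the proof if $\mu$ bounds a subpocket. Otherwise, apply Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
First consider immediate gaps at limit leaves. By Lemma~\ref{lem:gaps}, they form finitely many orbits and have nontrivial stabilizers. By Lemma~\ref{lem:inherit}, distinct nodes of such a gap do not agree near the limit leaf. So there are finitely many nodes, by Lemma~\ref{lem:immediate}.

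For any other gap $I$, Lemma~\ref{lem:inherit} applies to every pair of distinct nodes, and in particular to the endpoints. So $\stab(I)=\langle h\rangle$ is the stabilizer of a gap of a subpocket, and $h\ne1$. By induction and Lemma~\ref{lem:group}, $h$ fixes only finitely many gaps of level $j+1$. Each has finitely many nodes, and any two nodes of $I$ restrict to distinct nodes of one of them. So $I$ has finitely many nodes.

The groups $\langle h\rangle$ that occur lie in finitely many $\Gamma_X$--conjugacy classes, and $h$ fixes two ideal points of any leaf it preserves. It remains to show that $h$ preserves only finitely many boundary leaves of $X$.

Let $T^h\neq\emptyset$ be the fixed subtree of $h$. Add a terminal edge for each $h$--invariant boundary leaf of $X$ that bounds a subpocket. If a subpocket has two $h$--invariant boundary leaves of the same sign, then each has an $h$--invariant gap, namely the one containing the core of the other. So the valence of a subpocket in the enlarged tree is at most $2$ plus its number of $h$--invariant gaps. There are finitely many such gaps in all. Hence this tree has finitely many terminal edges and finitely many ends.

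At an $h$--invariant limit leaf, $h$ has shift zero, so the leaf determines an end of $T^h$. Suppose that two such leaves $\mu\neq\mu'$ determine the same end. Then they are nonseparated, and the gap at $\mu$ containing $K_{\mu'}$ is immediate and $h$--invariant. This contradicts Lemma~\ref{lem:immediate}.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
Lemma~\ref{lem:transport} now applies to $X$, so we may assume that $y\ne y'$. The interval $[\mu,\mu']$ crosses a finite or infinite path of subpockets. By Lemma~\ref{lem:exposed}(2) and (C) for these subpockets, $\stab(y(e))$ is the same group $S$ for all their boundary leaves $e$ in $[\mu,\mu']$. It suffices to show that $S\ne1$, since Lemma~\ref{lem:limit} then applies to $y$ at $\mu$ and to $y'$ at $\mu'$ whenever these are limit leaves.

Among the subpockets on which $y$ and $y'$ differ, let $Y$ be one closest to the path. The two sections agree at the boundary leaf $e$ of $Y$ that faces $\mu$. So they lie in a gap at $e$, and $\stab(y(e))\neq1$. If $Y$ is on the path, we are done. Otherwise, let $Y'\neq Y$ be any subpocket on the geodesic from the path to $Y$. Then $y|_{Y'}=y'|_{Y'}$ is exposed to the leaf facing $\mu$. It is also exposed to the leaf facing $Y$, since otherwise $y$ and $y'$ would agree on $Y$ by Lemma~\ref{lem:exposed}(1). Applying Lemma~\ref{lem:transport} to each $Y'$ gives $S=\stab(y(e))\neq1$.
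\end{proof}

This completes the proof of Proposition~\ref{prop:structure}.

\section{Plans and finiteness}\label{sec:plans}

We now let $\uc$ vary. The argument of this section adapts the plans of \cite[Section 6]{LT}, with Proposition~\ref{prop:structure} taking the place of the flow.

\begin{proposition}\label{prop:finite}
For each pocket $X$, only finitely many sets of sections over $X$ occur as $\uc_X$ for a universal circle $\uc$ of $\FF$.
\end{proposition}

The proof is again by downward induction on the level. At level $N$ only one set occurs, by Corollary~\ref{cor:product}. Let $X$ have level $j<N$. There are finitely many orbits of pockets of level $j+1$. By induction and equivariance, we may therefore restrict attention to universal circles for which the sets $\uc_Y$ are prescribed for all pockets $Y$ of level $j+1$. The gaps, nodes, and petals of these pockets are then prescribed as well.

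\subsection{From circles to plans}
Consider pairs $(Q,I')$ of the following kind. The arc $Q$ is a petal of a gap $I$ of a pocket $Y$ of level $j+1$, at a leaf $e$. The arc $I'$ is a gap of a pocket $Y'$ of level $j+1$ that lies beyond $e$, and $\stab(I')=\stab(I)$. By (B) and Lemma~\ref{lem:group}, there are finitely many $\Gamma$--orbits of such pairs.

By Lemma~\ref{lem:exposed}(1), no leaf of $Y'$ sees the preimage of $Q$ in $\uc$. So this preimage maps to a single point of $\uc_{Y'}$. The \emph{plan} of $\uc$ assigns this point to $(Q,I')$ if it is a node of $I'$, and assigns a blank otherwise. The plan is equivariant, and each gap has finitely many nodes. Hence there are finitely many plans.

\subsection{From plans to sections}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
It suffices to show that $\uc_X=\uc'_X$ when $\uc$ and $\uc'$ have the same plan. Let $Y_0$ be a subpocket of $X$. Call $y\in\uc_{Y_0}$ \emph{generic} if
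\begin{itemize}
\item it has a unique extension $x\in\uc_X$ and a unique extension $x'\in\uc'_X$, and
\item $\stab(y(e))=1$ for every boundary leaf $e$ of $Y_0$ to which $y$ is exposed.
\end{itemize}
All but countably many points are generic. For the second condition, note that there are countably many boundary leaves, each has countably many ideal points with nontrivial stabilizer, and finitely many exposed points lie over each of those.

Let $y$ be generic. We show that $x=x'$. For each subpocket $Y\ne Y_0$, both $x|_Y$ and $x'|_Y$ are exposed to the leaf facing $Y_0$, by Lemma~\ref{lem:exposed}(1) and uniqueness of the extensions. Let $Y_0,e_1,Y_1,\dots,e_n,Y_n$ be a geodesic in $T$, and suppose inductively that $x$ and $x'$ agree on $Y_0,\dots,Y_{n-1}$. Then $x(e_n)=x'(e_n)$. If the fiber of $\uc_{Y_n}$ over this point is a single point, the sections agree on $Y_n$. Otherwise both restrict to nodes of a gap $I'$, and $S=\stab(x(e_n))$ is nontrivial.

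Whenever $1\le k<n$ and $x|_{Y_k}$ is exposed to $e_{k+1}$, Lemma~\ref{lem:transport} gives
\[
\stab(x(e_k))=\stab(x(e_{k+1})).
\]
If $x|_{Y_k}$ were exposed to $e_{k+1}$ for all $0\le k<n$, then $y$ would be exposed to $e_1$ with $\stab(y(e_1))=S$, contrary to genericity. Let $k<n$ be the largest index for which $x|_{Y_k}$ is not exposed to $e_{k+1}$. Then $x|_{Y_k}=x'|_{Y_k}$ lies in a petal $Q$ of a gap at $e_{k+1}$ with stabilizer $S$. So $x|_{Y_n}$ and $x'|_{Y_n}$ both equal the value of the common plan at $(Q,I')$. Thus $x$ and $x'$ agree on every subpocket, and on all of $X$ by continuity.

Every open arc of $\uc_X$ is seen by a leaf of some subpocket, and so contains the extension of a generic point. Hence a dense subset of $\uc_X$ lies in $\uc'_X$. Since $\uc'_X$ is compact, $\uc_X\subset\uc'_X$. By symmetry the two sets are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}\label{sec:mosher}
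Apply Proposition~\ref{prop:finite} to $X=\wt M$. There are finitely many sets $\Sigma(\uc)$, and each determines a minimal universal circle up to isomorphism. \qed

\smallskip
To recover Mosher's conjecture, note that (A) for $X=\wt M$ shows that no universal circle of $\FF$ has a finite orbit. By Section~\ref{sec:flows}, $\del\orb_\phi$ is then a minimal universal circle for every almost transverse pseudo-Anosov flow $\phi$, and it determines $\phi$.

\section{Rigidity without resilient leaves}\label{sec:rigid}

We no longer assume that $\FF$ has finite depth. In our present terminology, $\uc$ is unmixed if no fiber of any $\pi_\lambda$ is seen by leaves on both sides of $\lambda$. This property passes to the minimal quotient $\Sigma(\uc)$.

\subsection{Unmixed circles contain all sections}

\begin{proposition}\label{prop:unmixed}
Suppose that $\FF$ has no resilient leaves and that $\uc$ is unmixed. Then $\Sigma(\uc')\subset\Sigma(\uc)$ for every universal circle $\uc'$.
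\end{proposition}

\begin{proof}
Fix $s\in\Sigma(\uc')$ and $\epsilon$ small for both circles. Identify the universal cover of $\uc$ with $\R$. The visual angle at $z$ from $s$ to $\sigma_x$ lifts to a continuous function $\theta\colon\wt M\times\R\to\R$, nondecreasing and surjective in $x$. Its sign depends only on $x$ and the leaf $\lambda$ through $z$. The zero set $G_\lambda$ of $\theta(z,\cdot)$ is a compact interval that lifts the fiber $\pi_\lambda^{-1}(s(\lambda))$. The conditions $x<G_\lambda$ and $x>G_\lambda$ are open in $(x,\lambda)$. We must find a point common to all the $G_\lambda$. Since they are compact intervals, it suffices to show that any two of them meet.

\smallskip
\emph{Comparable leaves.} Identify a compact interval of $\LL$ with $[0,1]$, preserving orientation, and suppose that $G_0\cap G_1=\emptyset$. We may assume that $G_0<G_1$, the other case being symmetric. Let $V$ be the open interval between them. For $y\in V$, let $\ell(y)\in(0,1)$ be the last time $t$ with $y\in G_t$. Then $y<G_t$ for all $t>\ell(y)$. The function $\ell$ is nondecreasing and upper semicontinuous, and hence right continuous. By Proposition~\ref{prop:again}, each leaf $\ell(y)$ is $\epsilon$--expanding above. So $\ell(V)$ is countable, by Lemma~\ref{lem:countable}.

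Let $W$ be the set of $t\in\ell(V)$ such that $G_t$ is seen by some leaf in $[0,t)$. The leaf $0$ sees $V$, since $V$ is adjacent to $G_0$. Also, $V$ is covered by the countably many intervals $G_t$ with $t\in\ell(V)$. So the leaf $0$ sees one of them, and $W\neq\emptyset$.

Let $t=\ell(y_0)\in W$ and let $y=\max G_t$. Since $\uc$ is unmixed, no leaf $u\in(t,1]$ sees $G_t$. As $y_0\in G_t$ and $y_0<G_u$, we get $y<G_u$. Thus $y\in V$ and $\ell(y)=t$. For $y'>y$ in $V$ we have $G_t<y'<G_1$, so $\ell(y')>t$. The arc $(y,y']$ is seen by the leaf $t$ and is covered by the countably many $G_u$ with $u\in\ell((y,y'])$. Hence $W$ meets $(t,\ell(y')]$. Letting $y'$ decrease to $y$, we see that $W$ has no isolated points.

The closure of $W$ is therefore uncountable. All but countably many of its points exceed $\inf W$ and are limits of strictly decreasing sequences in $W$. These points lie in $\ell(V)$, since $\ell$ is monotone and right continuous. This contradicts the countability of $\ell(V)$.

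\smallskip
\emph{General leaves.} If leaves $\nu_n$ converge to both $\kappa$ and $\kappa'$, then the $G_{\nu_n}$ are uniformly bounded and accumulate only on $G_\kappa\cap G_{\kappa'}$. So the intervals of nonseparated leaves meet. Next, suppose that $\nu$ separates $\lambda$ from $\mu$ and that $G_\nu$ meets both $G_\lambda$ and $G_\mu$. Since $\uc$ is unmixed, one of $\lambda,\mu$ does not see $G_\nu$. So $G_\nu$ is contained in $G_\lambda$ or in $G_\mu$, and $G_\lambda\cap G_\mu\ne\emptyset$. Induction along a minimal broken path completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:rigid} and Corollary~\ref{cor:npf}}
For the ``only if'' direction of the theorem we use the construction of \cite[Sections 5 and 6]{CD}; see also \cite[Section 3.2]{BT}. Fix any sufficiently small $\delta>0$. A \emph{marker} is a section of $E_\infty$ over an interval, traced by the endpoints of a family of leafwise geodesic rays that stay within $\delta$ of one another. A section is \emph{admissible} if it crosses no marker. Over an interval, there are leftmost and rightmost admissible sections with any given initial value.

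Calegari--Dunfield build a universal circle that contains, for each $\xi\in E_\infty$, a section through $\xi$ with the following property. Along every minimal broken path from the leaf of $\xi$, it is leftmost on the ascending segments and rightmost on the descending ones. Exchanging left and right gives a second universal circle.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
If $\uc$ is unmixed, then every minimal universal circle is isomorphic to $\Sigma(\uc)$, by Proposition~\ref{prop:unmixed}.

Conversely, let $\uc$ be the only minimal universal circle. Carry out the two constructions above with $\delta$ small for $\uc$. Both have $\Sigma(\uc)$ as their set of sections. By Lemma~\ref{lem:thin}, a section of $\uc$ that meets a marker contains it. So concatenations of sections of $\uc$ are admissible.

Suppose that a fiber $G$ of $\pi_\lambda$ is seen by leaves $\kappa$ and $\kappa'$ on opposite sides of $\lambda$. Choose $x\in G$ that is the only preimage of $\sigma_x(\kappa)$. The two distinguished sections through $\sigma_x(\kappa)$ both equal $\sigma_x$. So on each segment of a minimal broken path from $\kappa$, the section $\sigma_x$ is the only admissible section with its initial value.

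The minimal broken path from $\kappa$ to $\kappa'$ passes through $\lambda$. We may assume that one of its segments contains a leaf $\nu$ that does not see $G$, followed by a leaf that does. Indeed, if $G$ is first seen after $\lambda$ just after a jump between nonseparated leaves, then the leaves near both of these see $G$. They extend the preceding segment, and we replace $\kappa'$ by one of them. Now switch at $\nu$ from $\sigma_x$ to $\sigma_{x'}$, for a suitable $x'\in G$. This gives a second admissible section over that segment with the same initial value, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:npf}]
We use the facts in Section~\ref{sec:flows}. A nontrivial fiber $G$ of $\pi_\lambda\colon\del\orb_\phi\to\del\lambda$ is spanned by one frontier component of the shadow of $\lambda$. The orbits in the half-plane between this component and $G$ form a connected subset of $\wt M\ssm\lambda$, so they lie on one side of $\lambda$. The shadow of a leaf $\nu$ on the other side misses this half-plane, so $\pi_\nu$ is constant on $G$. Thus $\del\orb_\phi$ is unmixed. It is minimal, so it is the unique minimal universal circle.

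Let $\psi$ be another almost transverse pseudo-Anosov flow. Proposition~\ref{prop:unmixed} gives an equivariant map $\del\orb_\psi\to\del\orb_\phi$. The target has no finite orbit, so $\psi$ is not skew Anosov. Hence $\del\orb_\psi$ is minimal, and so isomorphic to $\del\orb_\phi$. The two flows are therefore orbit equivalent.
\end{proof}

\subsection{Skew Anosov foliations}
We end by showing that neither theorem holds for all taut foliations.

\begin{example}\label{ex:skew}
Let $\FF$ be the cooriented weak stable foliation of a skew Anosov flow on a hyperbolic manifold \cite{Fen94}. In the standard model \cite{Fen94,Thu}, $\LL=\R$ and the action of $\Gamma$ commutes with $t\mapsto t+1$. The orbits in the leaf $t$ are equivariantly parametrized by $(t,t+1)$. Their backward endpoints identify the ideal circle of this leaf with $[t,t+1]/(t\sim t+1)$, continuously in $t$. The glued point is the common forward endpoint of the orbits.

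For $k\geq1$, let $\uc_k=\R/k\Z$, and let $\pi_t$ collapse the complement of $(t,t+1)$ to the glued point. Conditions (1) and (2) of Definition~\ref{def:uc} hold, and (3) is vacuous. Every point lies in some $(t,t+1)$, so $\uc_k$ is minimal. The value $\sigma_x(t)$ is the forward endpoint exactly when $(t,t+1)$ misses $x+k\Z$. So the sections determine $k$, and the $\uc_k$ are pairwise nonisomorphic. The monotone maps of $\uc_1$ are homeomorphisms, so $\uc_1$ is unmixed.
\end{example}

\end{document}
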